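# Tensor models simulate arbitrary local rules: irrational scalings, undecidability and new universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every rank $d\ge3$, any class of finite graphs defined by local rules is the class of face-maximizing Feynman graphs of a $U(N)^d$-invariant tensor model with one connected interaction. We deduce that some interactions have no non-trivial large $N$ limit under any scaling, and that the existence of a large $N$ limit is undecidable. Already in rank three, the large $N$ limit can produce planar maps, a dense set of entropy exponents, and random flat tori of any dimension.

## 1. Introduction

### Setting

Fix $d\ge3$. A *bubble* $B$ is a finite connected bipartite graph, with white and black vertices, in which every vertex meets exactly one edge of each colour $1,\dots,d$. It defines an invariant polynomial $B(T,\bar T)$ in a standard complex Gaussian tensor $T\in(\mathbb C^N)^{\otimes d}$.

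A *gluing* $G$ of $b$ labelled bubbles is a perfect matching of their white vertices to their black vertices by *0-edges*. A *face* is a cycle that alternates 0-edges with edges of one colour. Let $F(G)$ be the number of faces. Wick's theorem gives the formal series
$$\log \mathbb E\, e^{N^s tB(T,\bar T)}=\sum_{b\ge1}\frac{t^b}{b!}\sum_{G\text{ connected}}N^{\delta(G)},\qquad \delta(G)=F(G)+sb .$$
With several bubbles, each has its own scaling $s_j$ and coupling $t_j$.

Following [1], the *large $N$ limit exists* if $\delta_{\max}=\sup\delta<\infty$. Connected gluings attaining $\delta_{\max}$ are *dominant*, and the limit is *non-trivial* if there are infinitely many of them. Their generating series is the free energy $\mathcal F(t)$. Its *entropy exponent* is $\beta$ if $[t^b]\,t\mathcal F'(t)\sim C\xi^b b^{-\beta}$.

Let $F_{\max}(b)$ be the maximum of $F$ over connected gluings of $b$ copies of $B$. The limit $\lambda(B)=\lim F_{\max}(b)/b$ exists, and only $s=-\lambda(B)$ can give a non-trivial limit (§2).

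### Previous results

Two questions underlie Bonzom's paper [1] and the programme described in [2, 3].

*Does every bubble have a non-trivial large $N$ limit, and how is its scaling found?* Such limits are known for melonic bubbles [4], generalized melonic bubbles [1], planar bubbles in rank three [5], and various other families [2]. See [6] for real tensors. Lionni proved that the scaling is unique if it exists [2]. In all solved cases $F_{\max}$ obeys a sharp linear bound with rational slope.

*Can the dominant graphs be anything other than trees or two-dimensional surfaces?* Planar bubbles in rank three always give trees, with $\beta=3/2$ [5]. In even rank one also finds planar maps ($5/2$), a transition between the two ($5/3$), and other behaviours familiar from matrix models [7, 8]. Escaping these classes is posed as an open problem in [2, 8].

More recently, Gurau, Joos and Sudakov [9] disproved large $N$ factorization, and small counterexamples appear in [10]. They showed that a random bubble prefers being glued to its mirror image over being glued to itself. This mechanism is our starting point. To my knowledge, both questions above have remained open.

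### New results

A *local system* consists of a finite alphabet $\mathcal A$, finitely many generators, and finitely many rules. A *configuration* $X$ on a nonempty finite set $V$ of *sites* consists of a labelling $\alpha:V\to\mathcal A$ and a permutation of $V$ for each generator. Two sites are adjacent if a generator maps one to the other. There are two kinds of rule, where $w$ is a word in the generators and their inverses:

- *exclusion* $(a,w,a')$: if $\alpha(x)=a$, then $\alpha(wx)\neq a'$;
- *closure* $(a,w)$: if $\alpha(x)=a$, then $wx=x$.

Any condition relating the letters at $x$ and $wx$ is a set of exclusion rules. A site $x$ at which some rule fails is a *defect*. We write $v(X)$ for the number of defects, and call $X$ *valid* if $v(X)=0$.

The following theorems hold for every $d\ge3$.

**Theorem A (realization).** From any local system one can compute a bubble $B$ and an integer $\nu$ with the following properties. Every connected gluing of $b$ copies of $B$ has $F\le\nu b$. Those with $F=\nu b$ are in bijection with the valid connected configurations on $\{1,\dots,b\}$. Under this bijection, two distinct bubbles share a 0-edge exactly when their sites are adjacent.

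**Theorem B (no large $N$ limit).** There is a bubble with $\lambda(B)\in\mathbb Z-3\sqrt5$. No real scaling $s$ gives it a non-trivial large $N$ limit.

**Theorem C (undecidability).** No algorithm can do any of the following:

1. decide, given $B$ and an integer $s$, whether the large $N$ limit exists;
2. decide, given $B$, whether some $s$ gives a non-trivial limit;
3. compute $\lambda(B)$ to within additive error $1$.

**Theorem D (universality classes).**

1. For each finitely presented group $\Gamma$, some bubble has $\delta_{\max}=0$ and $\mathcal F=\sum_b a_b t^b/b$, where $a_b$ counts the subgroups of index $b$. For $\Gamma=\mathbb Z^k$ with $k\ge2$, take a uniform dominant gluing of $b$ bubbles and rescale its bubble adjacency graph by $b^{-1/k}$. It converges in law, in the Gromov–Hausdorff topology, to the torus $\mathbb R^k/\mathcal L$ with the $\ell^1$ metric, where $\mathcal L$ is a Haar-random unimodular lattice.
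2. Some bubble has $\delta_{\max}=2$, and its dominant gluings are the bipartite planar maps. In particular $\beta=5/2$ occurs in rank three.
3. For every rational $\kappa\in(-1,1)$, some bubble has $\delta_{\max}=2$ and $\beta=\pi/\arccos(-\kappa)$.
4. If $\kappa<0$, the same exponent occurs at the standard order $\delta_{\max}=d$, in a model with two bubbles and couplings $t,\varepsilon t$, for every sufficiently small $\varepsilon>0$.

The exponents in part 3 are dense in $(1,\infty)$. By Niven's theorem they are irrational unless $\kappa\in\{0,\pm\frac12\}$.

**Scope.** As in [1], all statements concern the Feynman expansion. Our bubbles are computable but very large. The geometric statements are metric, and we do not claim that the dual triangulations are manifolds. In rank three, [5] shows that non-planar bubbles are unavoidable.

**Method.** We build a bubble from large rigid pieces joined by a few edges. In an optimal gluing every piece is matched in its entirety to a mirror piece, up to two-point insertions. The remaining freedom is a tuple of permutations, and the faces through the joining edges count the cycles of prescribed words in those permutations.

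## 2. Flips

A *flip* exchanges the black endpoints of two 0-edges, as in [1, 5]. The faces of each colour are the cycles of a permutation, which a flip multiplies by a transposition. Their number therefore rises by one if the two edges lie on a common face of that colour, and falls by one otherwise.

A *join* is a flip of two edges in different components. It lowers $F$ by $d$ and lowers the number $\operatorname{comp}(G)$ of components by one. Hence it preserves
$$\Psi(G)=F(G)-d\operatorname{comp}(G).$$

**Lemma 1.** A flip that increases $F$ either strictly increases $\Psi$ or is the inverse of a join.

*Proof.* Such a flip is not a join, so it acts inside one component. If that component stays connected, $\Psi$ increases. Otherwise it splits into two components, each containing one new edge, and the reverse flip is a join. ∎

Joins show that $F_{\max}(b)-d$ is superadditive. By Fekete's lemma, $\lambda$ exists and
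$$F_{\max}(b)\le\lambda b+d. \tag{1}$$
Thus the large $N$ limit exists exactly when $s\le-\lambda$. If $s<-\lambda$, then $\delta\to-\infty$ as $b\to\infty$, and the limit is trivial.

## 3. Rigid pieces

Property (P1) below refines the estimate of [9]. Property (P2) is akin to the robust asymmetry of [11].

**Lemma 2.** Given $m$ and $k<K$, one can compute bubbles $P_1,\dots,P_m$ with a common number $2n$ of vertices, each with $k$ distinguished edges of colour 1 called *ports*, such that for every $i$:

- **(P1)** Any $j$ disjoint 0-edges added to $P_i$ close at most $(\frac d2-\frac1{20})j$ faces.
- **(P2)** After deleting fewer than $K$ edges of $P_i$, some component $H$ misses at most $2K$ vertices. The inclusion is the only injective homomorphism $H\to P_1\sqcup\dots\sqcup P_m$ preserving edge colours, even if white and black may be exchanged.
- **(P3)** Every nonempty set $S$ of at most $2K$ vertices contains a vertex with at least $d-1$ non-port edges leaving $S$.

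By (P2) and (P3), $P_i$ remains connected when its ports are deleted. The properties persist if fewer ports are used.

*Proof.* Form each $P_i$ independently from $d$ independent uniform matchings between $n$ white and $n$ black vertices, and let $n\to\infty$. The numbers of short cycles converge jointly to independent Poisson variables [12]. So with probability bounded away from zero, every $P_i$ has girth greater than $\max(30,2K)$. We intersect this event with finitely many events of probability $1-o(1)$.

*Sparsity.* For a small constant $\zeta>0$, every set of $u\le\zeta n$ vertices spans at most $1.01u$ edges. Indeed, the failure probability is at most
$$\sum_{1\le u\le\zeta n}\binom{2n}{u}2^{du}(u/n)^{1.01u}\le\sum_{1\le u\le\zeta n}\big(2^{d+1}e\,(u/n)^{0.01}\big)^u=o(1).$$

*(P1) for $2j\le\zeta n$.* Let $f$ be the number of closed faces. Let $j_1$ be the number of added edges that are parallel to a coloured edge. Exactly $j_1$ faces use a single coloured edge, so sparsity gives
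$$f\le1.01j+j_1/2. \tag{2}$$
This suffices for $d\ge4$.

Let $d=3$. At most $3(j-j_1)$ faces contain a non-parallel 0-edge. Any other face with $\ell\ge2$ coloured edges yields a $2\ell$-cycle of $P_i$, so $\ell\ge15$. There are at most $3j/15$ such faces. Hence $f\le3.2j-2j_1$. Adding four times (2) gives $5f\le7.24j$, so $f\le1.45j$.

*(P1) for $2j>\zeta n$.* Fix the 0-edges and expose the edges of each colour one white vertex at a time. At most one choice of black endpoint closes a face. Therefore
$$\mathbb E\,n^f\le\prod_{u=1}^n(1+n/u)^d=\binom{2n}{n}^d\le4^{dn}.$$
There are at most $2^nn^j$ choices of the 0-edges. By Markov's inequality, the probability that some choice has $f\ge1.45j$ is at most $\sum_{j>\zeta n/2}2^n4^{dn}n^{-0.45j}=o(1)$.

*The large component in (P2).* Let $S$ be a vertex set with fewer than $K$ outgoing edges. If $|S|\le\zeta n$, sparsity gives at least $|S|/2$ outgoing edges, so $|S|\le2K$. The same applies to the complement of $S$.

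Suppose instead that $S$ and its complement both have more than $\zeta n$ vertices. The numbers of white and black vertices in $S$ differ by less than $K$, so the number $u$ of white ones lies in $[\zeta n/3,\,n-\zeta n/3]$. Their neighbour sets in colours 1, 2 and 3 each differ from the black part of $S$ in fewer than $K$ elements. For a fixed white set, these are independent uniform $u$-sets. Such an $S$ therefore exists with probability at most
$$\sum_u\binom nu\Big((n+1)^{2K}\Big/\binom nu\Big)^2=o(1).$$

So after deleting fewer than $K$ edges, every union of components has at most $2K$ or at least $2n-2K$ vertices. If all components were small, some union would have size in $(2K,4K]$. Thus $H$ exists.

*Rigidity in (P2).* Expose colours 1 and 2. In each $P_i$ they form $O(\log n)$ cycles on average, hence at most $\sqrt n$ with high probability.

Let $\phi$ be an injective homomorphism on some $H$, other than the inclusion. It has no fixed vertex, since $H$ is connected and properly coloured. As a map on vertices, it is determined by the deleted edges of colours 1 and 2, together with the image of one vertex in each remaining path or cycle that lies in $H$. So $\phi$ belongs to a list of at most
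$$m(2n+1)^K(2mn+1)^{\sqrt n+K}=e^{o(n)}$$
fixed-point-free partial injections, each defined on at least $2n-2K$ vertices. This list does not depend on colour 3.

Let $\tau x$ be the colour-3 neighbour of $x$. The relation $\phi\tau x=\tau\phi x$ must hold at all but at most $2K$ vertices of the domain. Fix a candidate $\phi$ and perform $\lfloor n/10\rfloor$ rounds. In each round, choose $x$ such that the colour-3 edges at $x$ and $\phi x$ are unexposed, and expose them in that order. This is possible because each round rules out at most eight choices of $x$.

The relation at $x$ requires either that $\tau x=\phi x$, or that the second edge ends at one prescribed vertex. Its conditional probability is at most $4/n$. So $\phi$ survives with probability at most $2^n(4/n)^{\lfloor n/10\rfloor-2K}$, and a union bound excludes all candidates.

*(P3).* Choose the ports at mutual distance greater than $2K$. Take a component of the graph induced on $S$ by non-port edges. By girth and separation, it is a tree containing at most one port endpoint. If it is a single vertex, that vertex works. Otherwise, take a leaf that is not a port endpoint.

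The properties are decidable, so exhaustive search finds the $P_i$. ∎

Let $\bar P_i$ be $P_i$ with white and black exchanged. An *atom* is a copy of some $P_i$ or $\bar P_i$.

In a gluing of atoms, a 0-edge is *internal* if both its ends lie in one atom, and *external* otherwise. A coloured edge is *matched* if its face has exactly two 0-edges and both are external. Otherwise it is *broken*.

**Lemma 3.** A gluing of $Q$ atoms with $D$ broken edges has $F\le dnQ/2-D/(60d)$.

*Proof.* Suppose there are $I$ internal and $J$ external 0-edges, so $I+J=nQ$. By (P1), at most $(\frac d2-\frac1{20})I$ faces contain no external edge.

Every other face contains $\ell\ge2$ external edges, since it must return to any atom it leaves. These numbers $\ell$ sum to $dJ$. Let $J_3$ be the sum of those with $\ell\ge3$. There are at most $(dJ-J_3)/2+J_3/3$ such faces, so
$$F\le dnQ/2-I/20-J_3/6 .$$

Each face has as many coloured edges as 0-edges. So $D$ counts the incidences of 0-edges with faces made of broken edges. Internal edges contribute $dI$. External edges on faces with $\ell\ge3$ contribute $J_3$. Those on faces with $\ell=2$ contribute at most $2dI$, because each such face contains an internal edge. Thus $D\le3dI+J_3\le60d\,(I/20+J_3/6)$. ∎

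## 4. Simulating words in permutations

For a permutation $u$, let $|u|$ be the number of points minus the number of cycles. It lies between half the size of the support of $u$ and that size. Changing $u$ at $j$ points changes $|u|$ by at most $j$.

Write $[q]=\{1,\dots,q\}$. Let $V$ be a set of $b$ sites, of which $b_j$ have *type* $j\in[r]$. Take variables $z_1,\dots,z_m$ with arities $q_i\in\{1,2\}$. An *assignment* $z$ gives each $z_i$ a value in $\operatorname{Sym}([q_i]\times V)$.

A *word* acts on the three layers of $[3]\times V$. It is a product of factors of two kinds:

- $z_i^{\pm1}$ acting on an ordered choice of $q_i$ distinct layers and fixing the others, written for example $z_i^{(1)}$ or $z_i^{(23)}$;
- a *constant*, which permutes the three points over each site in a way that depends only on the type of the site.

A finite list of words is *balanced* if each variable occurs in the list as often as its inverse. Its *energy* is $E(z)=\sum_u|u(z)|$, summed over the list.

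**Proposition 4.** From a balanced list one can compute bubbles $B_1,\dots,B_r$ of equal size and integers $\nu_j$ with the following properties. Place a copy of $B_j$ at each site of type $j$. There is an injection $z\mapsto G(z)$ from assignments to gluings such that:

1. $F(G(z))=\sum_j\nu_jb_j-E(z)$.
2. Two distinct sites share a 0-edge exactly when some $z_i$ maps a point over one to a point over the other. They then share at least three 0-edges.
3. For every gluing $G$ there is a $z$ with $\Psi(G)\le\Psi(G(z))$. The inequality is strict unless $G$ is obtained from $G(z)$ by a possibly empty sequence of joins.

*Proof.* First append the words $yy'y'^{-1}y^{-1}$, for all placements $y,y'$ of variables on layers. This changes neither balance nor energy.

Let $k_i$ be the number of occurrences of $z_i$ with exponent $+1$. Put $k=\max k_i$ and choose $K>60d(3k+d)$. Take the $P_i$ from Lemma 2, using $k_i$ ports in $P_i$.

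*The bubbles.* For each $i$ and each $l\in[q_i]$, the bubble $B_j$ contains a copy $(i,l,+)$ of $P_i$ and a copy $(i,l,-)$ of $\bar P_i$, with their ports deleted.

Assign the white port endpoints of $P_i$ bijectively to the occurrences of $z_i$, and the black ones to the occurrences of $z_i^{-1}$. Given an occurrence and its $l$-th layer, the assigned vertex has one copy in each of the atoms $(i,l,\pm)$. Call the white copy the *input* and the black copy the *output* of that occurrence on that layer.

Read each word cyclically, in the order in which its factors act. From each output, follow its layer, changing layer as the constants prescribe for type $j$. Stop at the next variable factor that acts on the current layer. Connect the output to that factor's input on that layer by an edge of colour 1, called a *wire*.

This first-return map is a bijection from outputs to inputs, so every vertex again has one edge of each colour. The appended words wire every $+$ atom to every $-$ atom. Hence $B_j$ is connected.

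*The gluings $G(z)$.* Copies of $P_i$ and $\bar P_i$ are *mirror-paired* if every vertex is joined to its own copy by a 0-edge. In $G(z)$, mirror-pair the atom $(i,l,+)$ at site $x$ with the atom $(i,l',-)$ at site $x'$, where $z_i(l,x)=(l',x')$. Every gluing in which all atoms are mirror-paired arises from a unique $z$. Statement 2 is immediate.

Each mirror pair carries $dn-k_i$ faces without wires. A face that reaches an input crosses a 0-edge to the output prescribed by $z_i^{\pm1}$, and then follows a wire. So the faces with wires correspond to those cycles of the permutations $u(z)$ that meet a variable factor. The other cycles stay over one site, and their number depends only on its type. This proves statement 1.

*Proof of statement 3.* Apply flips that increase $F$ until none remains, and call the result $G'$. By Lemma 1, $\Psi(G)\le\Psi(G')$, with equality only if $G$ is obtained from $G'$ by joins.

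Call an atom *bad* if it is not mirror-paired in $G'$. Suppose there are $Q>0$ bad atoms. Their vertices are matched among themselves. Discarding the wires and restoring the ports therefore gives a gluing $U$ of these $Q$ atoms.

*Claim: every bad atom has at least $K$ broken edges in $U$.*

Suppose a bad atom has fewer. Delete them and take the component $H$ given by (P2). The 0-edges map $H$ injectively, preserving colours, into a single other atom. By (P2), and because 0-edges exchange white and black, that atom is a mirror copy and the map is the mirror map $x\mapsto x'$.

The set $S$ of vertices $x$ not matched to $x'$ is nonempty and has at most $2K$ elements. By (P3), some $x\in S$ has $d-1$ non-port edges $xy$ with $y\notin S$. For each of them, $x,y,y',x'$ are consecutive on a face of $G'$. So the flip that matches $x$ to $x'$ gains at least $d-1$ faces and loses at most one. As $d\ge3$, this contradicts the choice of $G'$ and proves the claim.

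For each $i$, there are equally many bad copies of $P_i$ and $\bar P_i$. Mirror-pair them arbitrarily to obtain some $G(z)$. Faces and components that avoid the bad atoms do not change.

In $G'$, a face that meets a bad atom is either a face of $U$ or a colour-1 face through one of the at most $2kQ$ port endpoints of bad atoms. By Lemma 3 and the claim, there are at most $dnQ/2-KQ/(60d)+2kQ$ such faces. In $G(z)$, at least $(dn-k)Q/2$ faces and at most $Q$ components meet these atoms. Hence
$$\Psi(G(z))-\Psi(G')\ge\Big(\frac K{60d}-3k-d\Big)Q>0 .$$
If $Q=0$, then $G'$ is itself some $G(z)$. ∎

## 5. Simulating local rules

We prove a quantitative form of Theorem A. For weights $\mu:\mathcal A\to\mathbb Z_{\ge0}$, put $\mu(X)=\sum_x\mu(\alpha(x))$. A surjection $\theta:\mathcal A\to[r]$ gives each site of a configuration the type $\theta(\alpha(x))$.

**Theorem 5.** From a local system, $\mu$, $\theta$ and an integer $L\ge1$, one can compute bubbles $B_1,\dots,B_r$ of equal size and integers $\nu_j,L'$ with the following properties. Write $\hat F=F-\sum_j\nu_jb_j$. There is an injection $X\mapsto G(X)$ from configurations to gluings on the same typed sites such that:

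1. Distinct bubbles share a 0-edge exactly when their sites are adjacent. They then share at least three.
2. $\hat F(G(X))\ge2\mu(X)-L'v(X)$, with equality if $X$ is valid.
3. For every connected gluing $G$ there is a configuration $X$ on the same typed sites with
$$\hat F(G)\le2\mu(X)-Lv(X)-d\,(\operatorname{comp}(X)-1). \tag{3}$$
The inequality is strict unless $X$ is valid and $G$ is obtained from $G(X)$ by joins.

Theorem A is the case $r=1$, $\mu=0$. Equality $\hat F(G)=0$ then forces $X$ to be valid and connected, so no join is possible and $G=G(X)$.

*Proof.* Take a variable of arity 1 for each generator, and a variable $y_a$ of arity 2 for each letter $a$.

For $Y\subseteq V$, let $S_Y$ exchange $(1,x)$ and $(2,x)$ for every $x\in Y$. Let $V_j$ be the set of sites of type $j$. Both $S=S_V$ and $S_{V_j}$ are constants. Encode $X$ by the assignment $z(X)$ that uses its generators and has $y_a=S_{\alpha^{-1}(a)}$.

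*Tests.* We use three families of test words. We describe their values when $y_a=S_{Y_a}$ for arbitrary sets $Y_a$.

- For each exclusion rule $(a,w,a')$, and each triple $(a,1,a')$ with $a\ne a'$, take the commutator
$$[\,y_a^{(12)},\ \hat w^{-1}y_{a'}^{(23)}\hat w\,],\qquad \hat w=w^{(1)}w^{(2)}w^{(3)}.$$
It is a 3-cycle over each site of $Y_a\cap w^{-1}Y_{a'}$ and is the identity elsewhere.
- For each closure rule $(a,w)$, take $y_a^{(12)}w^{(1)}y_a^{(12)}(w^{(1)})^{-1}$. Suppose exactly $j$ sites $x\in Y_a$ have $wx\ne x$. Then this word moves the corresponding $j$ points $(2,x)$, and it is a product of $2j$ transpositions.
- For each type $j$, take $S_{V_j}\prod_{\theta(a)=j}y_a$ on layers 1 and 2. It is a transposition over each site that lies in an odd number of the sets $V_j$ and $Y_a$ with $\theta(a)=j$, and is the identity elsewhere.

For an arbitrary assignment, define
$$\Delta(z)=\sum_a\big(|y_a|+|Sy_a|-b\big)+\sum_{\text{tests }u}|u(z)|,\qquad M(z)=\sum_a\mu(a)\big(b-|Sy_a|\big).$$
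Every point of $[2]\times V$ is moved by $y_a$ or by $Sy_a$. Counting supports gives
$$|y_a|+|Sy_a|-b\ge\tfrac12\#\{p:\ y_ap\notin\{p,Sp\}\}. \tag{4}$$
In particular $\Delta\ge0$. For $z=z(X)$ we have $M=\mu(X)$ and $\Delta=O(v(X))$.

Form a list containing $\Lambda$ copies of each test and of each word $y_a$ and $Sy_a$. Add $\mu(a)$ further copies of $Sy_a$, and then the inverses of all these words. The list is balanced, and
$$E(z)=\text{const}\cdot b+2\Lambda\Delta(z)-2M(z).$$
Apply Proposition 4, absorb the constant into the $\nu_j$, and set $G(X)=G(z(X))$. Then $\hat F(G(z))=2M(z)-2\Lambda\Delta(z)$. Statements 1 and 2 follow.

*Rounding.* Let $z$ be any assignment and write $\Delta=\Delta(z)$. The implied constants below are computable and do not depend on $\Lambda$, $V$ or $z$.

By (4), each $y_a$ agrees with some $S_{Y_a}$ outside $O(\Delta)$ points. After replacing $y_a$ by $S_{Y_a}$, every test still has support of size $O(\Delta)$. By the first and third families of tests, all but $O(\Delta)$ sites lie in exactly one $Y_a$, with $a$ of the correct type. Give the remaining sites arbitrary letters of the correct type.

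We obtain a configuration $X$ such that $z(X)$ and $z$ differ at $O(\Delta)$ points. Its tests have supports of size $O(\Delta)$, so $v(X)=O(\Delta)$. Moreover,
$$M(z)=\mu(X)+O(\Delta),\qquad \operatorname{comp}(G(z))=\operatorname{comp}(X)+O(\Delta).$$
So, for a constant $C$ independent of $\Lambda$,
$$\hat F(G(z))-d\operatorname{comp}(G(z))\le2\mu(X)-Lv(X)-d\operatorname{comp}(X)+(C-2\Lambda)\Delta .$$
Choose $\Lambda>C$. The last term is then negative unless $\Delta=0$, in which case $z=z(X)$ and $X$ is valid. Combining this with statement 3 of Proposition 4 proves statement 3. ∎

Below, $r=1$ unless stated otherwise.

## 6. An irrational scaling

We encode the Fibonacci substitution $\mathsf A\to\mathsf{AB}$, $\mathsf B\to\mathsf A$.

Each site has a *kind*, $\mathsf A$ or $\mathsf B$, and is either a *leaf* or *inner*. The generators are $h$ (horizontal successor) and $f$ (first child). The *children* of an inner site $x$ are $fx$ and, if $x$ has kind $\mathsf A$, also $hfx$. The rules at $x$ are:

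1. $hx$ is a leaf if and only if $x$ is.
2. If $x$ is inner, its first child has kind $\mathsf A$, and its second child, if any, has kind $\mathsf B$.
3. If $x$ is inner, $fhx$ is the image under $h$ of its last child.
4. If $x$ has kind $\mathsf A$, then $f^{-1}x$ is inner. If $x$ has kind $\mathsf B$, then $(hf)^{-1}x$ is inner and has kind $\mathsf A$.

Let $\varphi=(1+\sqrt5)/2$, and let $l_{\mathsf A},l_{\mathsf B}$ count the leaves of each kind.

**Lemma 6.** There is an absolute constant $C_0$ such that every configuration with $b$ sites and $v$ defects satisfies $|l_{\mathsf B}-\varphi^{-4}b|\le C_0v$.

*Proof.* A *family* is the set of children of an inner site that is not a defect. Families are disjoint, because a member and its kind determine the parent. By rule 4, they cover all but at most $3v$ sites.

Let $i_{\mathsf A},i_{\mathsf B}$ count the inner sites. Counting the members of families gives
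$$i_{\mathsf A}+l_{\mathsf A}=i_{\mathsf A}+i_{\mathsf B}+O(v),\qquad i_{\mathsf B}+l_{\mathsf B}=i_{\mathsf A}+O(v).$$
Hence $b=3l_{\mathsf A}+2l_{\mathsf B}+O(v)$. Since $3\varphi+2=\varphi^4$, it remains to prove that $l_{\mathsf A}-\varphi l_{\mathsf B}=O(v)$.

Give a site the weight $\omega=1$ if it has kind $\mathsf A$, and $\omega=-\varphi$ otherwise. The family of $x$ has total weight $-\omega(x)/\varphi$.

Let $Y_0$ be the set of leaves, and let $Y_{j+1}$ be the set of inner sites $x$ with $fx\in Y_j$. Let $\partial_j$ count the sites $x$ for which exactly one of $x,hx$ lies in $Y_j$. Rule 1 gives $\partial_0\le v$. By rules 1 and 3, every non-defect counted by $\partial_{j+1}$ has a child counted by $\partial_j$. Hence $\partial_j\le(j+1)v$.

With at most $\partial_j$ exceptions, a family lies inside $Y_j$ if its parent is in $Y_{j+1}$, and is disjoint from $Y_j$ otherwise. Therefore
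$$\omega(Y_j)=-\varphi^{-1}\omega(Y_{j+1})+O((j+1)v).$$
Iterating, and using $|\omega(Y_j)|\le\varphi b$, gives $\omega(Y_0)=O\big(v\sum_j(j+1)\varphi^{-j}\big)=O(v)$. ∎

Since $\varphi^{-4}$ is irrational, this system has no valid configuration.

It does have arbitrarily large connected configurations with one defect. Take the substitution tree of $\mathsf A$ to any depth, let $h$ cyclically shift each level, and extend the first-child map arbitrarily to a permutation $f$. The only defect is the top of the tree.

**Proof of Theorem B.** Apply Theorem 5 with $\mu(X)=l_{\mathsf B}$ and $L\ge2C_0$. By (3) and Lemma 6, every connected gluing has $\hat F\le2\varphi^{-4}b$. The substitution trees give $\hat F\ge2\varphi^{-4}b-2C_0-L'$ for infinitely many $b$. Hence
$$\lambda(B)=\nu+2\varphi^{-4}=\nu+7-3\sqrt5 .$$
By §2, only $s=-\lambda$ could give a non-trivial limit. But $F$ is an integer and $\lambda$ is irrational, so the value of $\delta=F-\lambda b$ determines $b$. Each power of $N$ therefore receives only finitely many gluings. ∎

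## 7. Encoding walks

Let $\Sigma$ be a finite set of *steps*, each with an increment in $\{-1,0,1\}^2$. An *excursion* is a sequence of steps whose partial sums stay in $\mathbb Z_{\ge0}^2$ and end at $0$.

We encode an excursion as two plane trees with a common contour, in the spirit of the mating of trees [13]. The difficulty is to control vertices of unbounded degree with finitely many rules.

A letter consists of a step or the symbol *root*, which has increment $0$, together with two *tags* in $\{\mathsf a,\mathsf c_1,\mathsf c_2,\mathsf b\}$. The generators are $\sigma,e_1,e_2,\iota_1,\iota_2$. Put $\rho_i=\sigma e_i$.

Fix $i\in\{1,2\}$ and drop it from the notation, so that "increment" and "tag" refer to the $i$-th ones. A site is *marked* if it is a root or has increment $-1$. For each $i$, the rules at $x$ are:

1. $e^2x=x$. If $x$ has increment $0$, then $ex=x$. Otherwise $ex$ has the opposite increment.
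2. $\iota\rho x=\rho^{-1}\iota x$, and $\iota x$ is marked exactly when $x$ is. If $x$ is marked, then $\iota x=x$. If $x$ has tag $\mathsf c_u$, then $\iota x=\rho^ux$.
3. A marked site does not have tag $\mathsf b$. If $\rho x$ is marked, then $x$ has tag $\mathsf b$ or $\mathsf c_1$. If $\rho x$ is unmarked, then $\rho x$ has tag $\mathsf b$ exactly when $x$ does not have tag $\mathsf a$.

**Lemma 7.**

(a) A valid connected configuration containing a root has exactly one root and no non-trivial automorphism. Up to isomorphism, those with $b$ sites correspond bijectively to excursions with $b-1$ steps, read along $\sigma$. A step lies on the $\rho_i$-cycle of the root exactly when coordinate $i$ is zero just before that step.

(b) A connected configuration with $v\ge1$ defects has at most $2v$ roots. This remains true if further labels and rules are added.

*Proof.* Fix $i$. We first show that a defect-free stretch between marks is a whole $\rho$-cycle.

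Let $x_0$ be marked, put $x_j=\rho^jx_0$, and let $\ell\ge1$ be least such that $x_\ell$ is marked. Suppose that none of $x_0,\dots,x_{\ell-1}$ is a defect. By rule 3, their tags read $\mathsf a^n\mathsf c_u\mathsf b^{\ell-n-1}$ with $2n+u<2\ell$. By rule 2, $\iota x_j=x_{-j}$ for $0\le j\le\ell$, and so $x_{-n}=x_{n+u}$.

The length $\ell'\ge\ell$ of the cycle therefore divides $2n+u<2\ell'$. Hence $\ell'=2n+u<2\ell$. The sites $x_{\pm j}$ with $0<j<\ell$ are unmarked, and together with $x_0$ they exhaust the cycle. Thus $\ell'=\ell$. The length determines the tags and $\iota$. Conversely, these choices satisfy rules 2 and 3 on any cycle with exactly one mark.

Now explore from a root. From a non-defect $x$, move to $\rho x$ if that site is unmarked, and also to $ex$ if $x$ has increment $+1$. Stop at defects.

An unmarked site can be reached only from its $\rho$-preimage. A site with increment $-1$ can be reached only from its $e$-preimage. A root cannot be reached at all. So explorations from distinct roots are disjoint trees.

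Suppose an exploration meets no defect. By the first part, it consists of whole $\rho$-cycles. Each cycle other than the root's is attached at its unique mark, through $e$, to an earlier cycle. So $(\rho,e)$ describes a plane tree on the explored set, with dangling half-edges at the fixed points of $e$.

The contour $\rho e=\sigma$ of this tree is a single cycle. It moves away from the root at increments $+1$ and towards the root at increments $-1$. The increments therefore form a nonnegative walk returning to zero. Its height is the distance to the root vertex, and $e$ is its parenthesis matching.

If the explorations for both $i=1$ and $i=2$ avoid defects, then the $\sigma$-cycle of the root is closed under all generators. It is therefore a whole valid component. Conversely, any excursion defines such a component by parenthesis matching. This proves (a).

In case (b), every root must reach a defect in one of its two explorations. Each defect is reached at most once for each $i$. ∎

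## 8. Proof of Theorem D

**Part 1.** Apply Theorem A with one letter, and one closure rule for each relator of $\Gamma$. At $s=-\nu$, the dominant gluings are the transitive actions of $\Gamma$ on $[b]$. Each subgroup of index $b$ is the stabilizer of $1$ in exactly $(b-1)!$ such actions. This gives $\mathcal F$.

For $\mathbb Z^k$ with its standard generators, the adjacency graph is the Cayley graph of $\mathbb Z^k/\mathcal L_b$, where $\mathcal L_b$ is a uniform sublattice of index $b$. This graph is within Gromov–Hausdorff distance $k/2$ of $(\mathbb R^k/\mathcal L_b,\ell^1)$. By the equidistribution of Hecke points [14], $b^{-1/k}\mathcal L_b$ converges in law to a Haar-random unimodular lattice. The torus depends continuously on the lattice, so the claim follows.

**Part 2.** Apply Proposition 4 to the balanced list $z_1,\ z_2,\ (z_1z_2)^{-1}$, acting on one layer. A pair of permutations of $[b]$ is a bipartite map with $b$ labelled edges. If its components have genera $g_1,g_2,\dots$, Euler's formula gives $E(z)=2b-\sum_i(2-2g_i)$.

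At $s=2-\nu$, every connected gluing therefore satisfies
$$\delta(G)-d\le\sum_i(2-2g_i-d)$$
for some $z$. Since $d>2$, we get $\delta(G)\le2$. Equality holds exactly when $G=G(z)$ for a connected planar map $z$. By Tutte's formula,
$$[t^b]\,t\mathcal F'=\frac{3\cdot2^{b-1}}{(b+1)(b+2)}\binom{2b}{b},$$
which has exponent $5/2$.

**Part 3.** Let $\Sigma$ contain each increment $\pm(1,1)$ with multiplicity $u$, each increment $\pm(1,-1)$ with multiplicity $u'$, and each of the other five with multiplicity $u''$. A uniform step has mean zero and correlation $(u-u')/(u+u'+u'')$. Choose positive integers that make this equal to $\kappa$.

Let $W_b$ count the excursions with $b$ steps. For a centred walk with support $\{-1,0,1\}^2$ and correlation $\kappa$, the local limit theorem in cones [15, Theorem 6] gives
$$W_b\sim C|\Sigma|^b\,b^{-1-\beta},\qquad\beta=\pi/\arccos(-\kappa),\quad C>0. \tag{5}$$
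See [16] for this form of the exponent.

Apply Theorem 5 to the system of §7, with $\mu(X)$ equal to the number $R(X)$ of roots, $L=2d+1$ and $s=-\nu$. With $\eta=2$, inequality (3) reads
$$\delta(G)-d\le\sum_{X'}\big(\eta R(X')-Lv(X')-d\big), \tag{6}$$
where the sum runs over the components of $X$.

By Lemma 7, each term is at most $\eta-d$, with equality only for a valid component containing a root. Since $\eta<d$, the dominant gluings are exactly the $G(X)$ with $X$ valid, connected and rooted. So $\delta_{\max}=2$ and $\mathcal F=\sum_bW_{b-1}t^b$. Now (5) gives the exponent.

**Part 4.** Use the same system and the same $L$, with $\mu=0$ and $r=2$. Give roots type 2 and all other letters type 1. Set $s_1=-\nu_1$ and $s_2=d-\nu_2$.

Then (6) holds with $\eta=d$. So $\delta_{\max}=d$, and the dominant gluings are exactly the connected gluings obtained by joins from *blocks* $G(X)$, where $X$ is valid, connected and rooted.

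By statement 1 of Theorem 5, no two 0-edges disconnect a block. The blocks are therefore the two-particle-irreducible pieces in the standard decomposition along 2-edge-cuts.

Let each bubble have $p$ white vertices. The two-point function $\mathcal G=1+pt\mathcal F'$ counts the bare edge and the dominant gluings cut open at a 0-edge. A cut-open gluing consists uniquely of a first block with $b$ bubbles, an insertion on each of its other $pb-1$ edges of colour 0, and a remainder. Thus
$$\mathcal G=\chi(t\mathcal G^p),\qquad\chi(y)=1+\varepsilon p\sum_{b\ge1}bW_{b-1}y^b .$$
Lagrange inversion gives
$$[t^b]\mathcal G=\frac1{pb+1}[y^b]\chi(y)^{pb+1}.$$

We use the following result [17, Theorem 19.34]. Suppose $\Phi$ has nonnegative coefficients asymptotic to $Cj^{-\beta}$ with $\beta>2$, and $\Phi(0)>0$. If $b/n$ tends to a limit greater than $\Phi'(1)/\Phi(1)$, then $[y^b]\Phi^n\sim C'\Phi(1)^nn^{1-\beta}$ with $C'>0$.

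Take $\Phi(y)=\chi(y/|\Sigma|)$ and $n=pb+1$. Its coefficients have the required form by (5), and $\beta>2$ because $\kappa<0$. For small $\varepsilon$ we have $\Phi'(1)/\Phi(1)<1/p$. Hence $[t^b]\mathcal G\sim C''\xi^bb^{-\beta}$. ∎

## 9. Proof of Theorem C

**Part 1.** It is undecidable whether a two-counter machine started with empty counters halts [18]. We may assume that it makes at least one step and empties its counters before halting.

In §7, let $\Sigma$ be the set of its transitions. For each $i$, add a flag that is constant along $\rho_i$, equals 1 at roots, and equals 0 at sites whose $i$-th increment is $-1$. In a valid rooted component, Lemma 7 shows that this flag records whether counter $i$ is zero.

Add rules saying that zero tests agree with the flags, and that consecutive transitions along $\sigma$ have compatible states. Require also that a root is followed by an initial transition and preceded by a halting one. A valid connected configuration containing a root then exists exactly when the machine halts.

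Apply Theorem 5 with $\mu(X)=dR(X)$ and $L=4d$. If the machine halts, some connected gluing has $\hat F=2d$, so $\lambda>\nu$ by (1). If it does not halt, Lemma 7(b) gives $R(X)\le2v(X)$ for every $X$, so $\hat F\le0$ by (3). Thus the large $N$ limit exists at $s=-\nu$ exactly when the machine does not halt.

**Part 2.** It is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling [19]. Given such a set, take two generators and an alphabet with three parts. Require adjacent sites to use the same part, and impose:

- on the first part, which consists of the tiles, commutation of the generators and the matching rules;
- on the second part, the Fibonacci rules of §6;
- on the third part, which has one letter, that both generators fix the site.

Apply Theorem 5 with $\mu=0$. Then $\hat F\le0$ for connected gluings. The substitution trees have $\hat F\ge-L'$ and unbounded size, so $\lambda=\nu$. Only $s=-\nu$ can therefore give a non-trivial limit.

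At this scaling the third part ensures that $\delta_{\max}=0$, so the dominant gluings are the valid connected configurations. The third part contributes one, and the second contributes none. The first contributes infinitely many if a doubly periodic tiling exists, and none otherwise.

**Part 3.** This part relies on the theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests [20], which we use in the following form. Given a finite set $W$ of words and a function $g:2^W\to\mathbb Q\cap[0,1]$, put
$$\operatorname{val}(g)=\sup\frac1{|V|}\sum_{x\in V}g(\{w\in W:wx=x\}),$$
where the supremum is over all actions of the generators on finite sets $V$. No algorithm approximates $\operatorname{val}(g)$ to an arbitrary prescribed precision.

Let a letter consist of a set $W'\subseteq W$ and a label in $\{1,2,3\}$ for each $w\in W$. For $w\in W'$, require $wx=x$. For $w\notin W'$, require $x$ and $wx$ to have different $w$-labels. At a non-defect $x$, the set $W'$ is then exactly $\{w\in W:wx=x\}$. Every action has a valid labelling, because cycles of length at least two are 3-colourable.

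Apply Theorem 5 with $\mu=Mg(W')$ and $L=2M$, where $M$ is a positive integer that clears denominators. Inequality (3) gives $\lambda-\nu\le2M\operatorname{val}(g)$. The supremum may be restricted to transitive actions, so statement 2 of Theorem 5 and (1) give $\lambda-\nu\ge2M\operatorname{val}(g)-d$.

Computing $\lambda$ to within $1$ would therefore give $\operatorname{val}(g)$ to within $(d+1)/(2M)$, for arbitrarily large $M$. ∎

## References

1. V. Bonzom, *Tensor models with generalized melonic interactions*, arXiv:1905.01903.
2. L. Lionni, *Colored discrete spaces: higher dimensional combinatorial maps and quantum gravity*, arXiv:1710.03663.
3. V. Bonzom, *Some structural and enumerative aspects of discrete surfaces and PL-manifolds*, arXiv:2212.12200.
4. V. Bonzom, R. Gurau, V. Rivasseau, *Random tensor models in the large N limit: uncoloring the colored tensor models*, Phys. Rev. D 85 (2012).
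5. V. Bonzom, *Maximizing the number of edges in three-dimensional colored triangulations whose building blocks are balls*, arXiv:1802.06419.
6. F. Ferrari, V. Rivasseau, G. Valette, *A new large N expansion for general matrix-tensor models*, Comm. Math. Phys. 370 (2019).
7. V. Bonzom, T. Delepouve, V. Rivasseau, *Enhancing non-melonic triangulations: a tensor model mixing melonic and planar maps*, Nucl. Phys. B 895 (2015).
8. L. Lionni, J. Thürigen, *Multi-critical behaviour of 4-dimensional tensor models up to order 6*, arXiv:1707.08931.
9. R. Gurau, F. Joos, B. Sudakov, *The large N factorization does not hold for arbitrary multi-trace observables in random tensors*, arXiv:2506.15362.
10. J. Berthold, H. Keppler, *Low order maximally single-trace graphs as the first counterexamples to large N factorization in random tensors*, arXiv:2603.08638.
11. O. Goldreich, A. Wigderson, *Robustly self-ordered graphs: constructions and applications to property testing*, TheoretiCS 1 (2022).
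12. C. Greenhill, S. Janson, A. Ruciński, *On the number of perfect matchings in random lifts*, Combin. Probab. Comput. 19 (2010).
13. B. Duplantier, J. Miller, S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).
14. L. Clozel, H. Oh, E. Ullmo, *Hecke operators and equidistribution of Hecke points*, Invent. Math. 144 (2001); D. Goldstein, A. Mayer, *On the equidistribution of Hecke points*, Forum Math. 15 (2003).
15. D. Denisov, V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015).
16. A. Bostan, K. Raschel, B. Salvy, *Non-D-finite excursions in the quarter plane*, J. Combin. Theory Ser. A 121 (2014).
17. S. Janson, *Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation*, Probab. Surveys 9 (2012).
18. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
19. Yu. Gurevich, I. Koryakov, *Remarks on Berger's paper on the domino problem*, Siberian Math. J. 13 (1972).
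20. L. Bowen, M. Chapman, A. Lubotzky, T. Vidick, *The Aldous–Lyons Conjecture I: Subgroup Tests*, arXiv:2408.00110; L. Bowen, M. Chapman, T. Vidick, *The Aldous–Lyons Conjecture II: Undecidability*, arXiv:2501.00173.
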